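\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
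\newcommand{\cZ}{\mathcal Z}
\newcommand{\Hd}{\mathscr H}
\newcommand{\Mb}{\mathcal M_b}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}{\mathbf r}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\tom}{\widetilde\omega}
\newcommand{\tOm}{\widetilde\Omega}
\newcommand{\tf}{t_{\rm f}}
\newcommand{\sym}{{\rm sym}}
\newcommand{\dev}{{\rm dev}}
\newcommand{\Id}{{\rm Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}}

\title[Plastic plates without ordering of the phases]{Perfectly plastic plates with periodic microstructure: the limiting regimes without ordering of the phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a linearly elastic, perfectly plastic plate of thickness $h$ whose phases repeat with period $\eps_h$. We prove that its quasistatic evolutions converge to a two-scale evolution when $h/\eps_h$ tends to $0$ or to $+\infty$, with no ordering of the yield sets and with piecewise $C^1$ interfaces. The stresses converge strongly in the two-scale sense, uniformly in time. If $h/\eps_h\to+\infty$, the interfaces dissipate as they do in three dimensions. If $h/\eps_h\to0$, their dissipation is determined by a boundary layer problem on a strip. It can be strictly smaller than the inf-convolution of the two plate dissipations, already for a von Mises phase bonded to a Tresca phase, and this changes the limiting evolution.
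\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the quasistatic evolution of a perfectly plastic plate of small thickness $h$, made of finitely many phases which repeat with a small in-plane period $\eps_h$. The effective behavior depends on
\[
\gamma:=\lim_{h\to0}\frac{h}{\eps_h}.
\]
Bu\v{z}an\v{c}i\'c, Davoli and Vel\v{c}i\'c found the two-scale limit for $\gamma\in(0,+\infty)$ in \cite{BDV1} and for $\gamma\in\{0,+\infty\}$ in \cite{BDV2}. In the two limiting regimes they require the yield sets of adjacent phases to be nested, and they state the general case as an open problem \cite[Remark 3.3]{BDV2}. They also require piecewise $C^2$ interfaces, while the three-dimensional theory \cite{FG12} needs only piecewise $C^1$ ones. Our aim is to remove both restrictions.

For elastic plates, the role of $\gamma$ was studied by Caillerie \cite{Ca}. Periodic plates have also been homogenized in yield design \cite{Sab,BdB}. In \cite{BdB} the thickness is small compared with the period, and the cell problem is taken to be of Kirchhoff--Love type.

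In perfect plasticity, the energetic formulation of the evolution is due to \cite{DDM}, and homogeneous plates are derived in \cite{DM}. Since the plastic strain is a measure, a multi-phase model must prescribe a dissipation on the interfaces. Francfort and Giacomini identified it as an inf-convolution \cite{FG12} and homogenized the resulting model \cite{FG14}; see \cite{FG26} for the scalar static problem with nested yield sets. Apart from \cite{BDV2}, the closest work to ours is that of Bu\v{z}an\v{c}i\'c, Vel\v{c}i\'c and \v{Z}ubrini\'c \cite{BVZ}. No ordering is assumed there, but the problem is different. The thickness is first sent to zero in a material with hardening, and then the period and the hardening vanish. The resulting interface term is an inf-convolution of Kirchhoff--Love contributions from the two sides.

Our main result, Theorem \ref{thm:main}, gives the limit of the three-dimensional perfectly plastic evolutions for arbitrary yield sets, in both regimes. It contains \cite[Theorem 6.2]{BDV2} and improves the weak convergence of the stresses obtained there to strong convergence. For $\gamma=+\infty$ the interface keeps its three-dimensional dissipation. For $\gamma=0$ a new density appears. It is the support function of the set of forces and bending moments that an admissible three-dimensional stress can transmit across a straight interface in a plate of unit thickness. Theorem \ref{thm:example} shows that this density cannot be replaced by the inf-convolution of the plate dissipations, even for isotropic materials. Thus the Kirchhoff--Love description can fail on an interface however thin the plate is.

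The proof follows the stress--strain approach of \cite{FG14,BDV2} to evolutionary $\Gamma$-convergence \cite{MRS}, and we quote from \cite{BDV2} the structure of two-scale limits of strains. Two estimates are new. The first is the lower semicontinuity of the dissipation (Proposition \ref{prop:lsc}), obtained by testing with boundary layer stresses written through Airy and Prandtl potentials. The second is the matching inequality for limiting stresses (Proposition \ref{prop:cell}). It uses averages over long thin rectangles and no traces of stresses, which is why $C^1$ interfaces suffice. Boundary layers whose width is the thickness are classical for elastic plates \cite{FD}. Here they affect the leading order because plastic strain can concentrate in them.

Sections \ref{sec:prel} and \ref{sec:setting} fix the notation and the model, and Section \ref{sec:comp} deals with compactness. Section \ref{sec:statics} introduces the interface problem and proves the static estimates. Section \ref{sec:evol} contains the convergence theorem and the example.

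\section{Notation and preliminary results}\label{sec:prel}

We write $x=(x',x_3)$, $I=(-\frac12,\frac12)$, $\cY=\R^2/\mathbb Z^2$ and $W_n=(-n,n)^2$. The spaces of symmetric and of trace-free symmetric matrices are $\M^N_\sym$ and $\M^3_\dev$. The upper left $2\times2$ block of $\xi\in\M^3_\sym$ is $\xi''$. We identify $\M^2_\sym$ with the matrices in $\M^3_\sym$ whose third column vanishes, and $\xi_\dev=\xi-\frac13(\tr\xi)\Id$ is always computed in $\M^3_\sym$. The symmetrized tensor product is $\odot$ and the symmetrized gradient of $u$ is $Eu$. For $\delta>0$, the operator $\Lambda_\delta$ divides the entries $13,31,23,32$ of a matrix by $\delta$ and the entry $33$ by $\delta^2$. The moments of a matrix field $S$ are
\[
\bar S:=\int_IS''\,dx_3,\qquad \hat S:=\int_Ix_3S''\,dx_3 .
\]
We fix even functions $\psi,\chi\in C_c^\infty(-1,1)$ with $\psi\ge0$, $\int\psi=1$, $0\le\chi\le1$, and $\chi=1$ near $0$.

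\subsection{Measures and functions of bounded deformation}
If $F(z,\cdot)$ is positively one-homogeneous, $F(z,\mu)$ denotes the measure $F(z,d\mu/d|\mu|)|\mu|$. Hausdorff measures are denoted by $\Hd^k$. We use the following facts about $BD$ and about the space $BH$ of functions with bounded Hessian \cite{Te,De,ACD}. On a bounded Lipschitz domain, $\|u-r\|_{L^1}\le C|Eu|$ for some infinitesimal rigid motion $r$. The measure $Eu$ does not charge $\Hd^{N-1}$-null sets, and on a $C^1$ hypersurface with normal $\nu$ it equals $[u]\odot\nu\,\Hd^{N-1}$. In dimension two, $BD\subset L^2$ and $BH\subset H^1$, and the Hessian of $\kappa\in BH$ equals $([\nabla\kappa]\cdot\nu)\,\nu\otimes\nu\,\Hd^1$ on a $C^1$ curve.

\subsection{Equilibrated stress fields}
Let $B\subset\R^2$ be open. A field $S\in L^2_{\rm loc}(B;L^2(I;\M^3_\sym))$ is \emph{$\delta$-equilibrated} in $B$ if
\[
\int_{B\times I}S:\Lambda_\delta EV=0\qquad\text{for all }V\in C_c^\infty(B\times\R;\R^3).
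\]
This expresses equilibrium of a plate of thickness $\delta$ with free faces. The rescaled field $S(y+\ell\,\cdot,\cdot)$ is then $(\delta/\ell)$-equilibrated. Testing with $V=(v-x_3\nabla v_3,v_3)$, where $v,v_3$ do not depend on $x_3$, gives
\begin{equation}\label{eq:plate}
\dv\bar S=0,\qquad \dv\dv\hat S=0 .
\end{equation}

\begin{lemma}\label{lem:pressure}
If $W$ is a unit square and $S\in L^2(W\times I;\M^3_\sym)$ is $1$-equilibrated in $W$, then $\|S\|_{L^2}\le C\|S_\dev\|_{L^2}$.
\end{lemma}

\begin{proof}
Let $q=\frac13\tr S$. Fix $V_0\in C_c^\infty(W\times\R;\R^3)$ with $\int_{W\times I}\dv V_0=1$. By Bogovski\u{\i}'s theorem \cite[Section III.3]{Ga} there is $V\in(\int q)V_0+H^1_0(W\times I;\R^3)$ with $\dv V=q$ and $\|V\|_{H^1}\le C\|q\|_{L^2}$. Then $\int q^2=-\int S_\dev:EV$, and the claim follows.
\end{proof}

\section{Setting of the problem}\label{sec:setting}

Let $\omega\subset\R^2$ be a bounded $C^2$ domain and $\tom$ a disc containing $\overline\omega$. Set $\Omega=\omega\times I$ and $\tOm=\tom\times I$. As in \cite{BDV2}, the displacement is prescribed on $\partial\omega\times I$ and there are no loads. We write $\eps=\eps_h\to0$ and assume $h\le1$ and $\gamma\in\{0,+\infty\}$.

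\subsection{Phase decomposition}
The phases are finitely many disjoint open Lipschitz sets $\cY_i\subset\cY$ whose closures cover $\cY$. Let $\Gamma=\bigcup_i\partial\cY_i$. The torus is \emph{geometrically admissible} if there is a compact set $\cS\subset\Gamma$ with $\Hd^1(\cS)=0$ such that $\Gamma^*:=\Gamma\setminus\cS$ is a one-dimensional $C^1$ submanifold. This is assumed throughout. Near each of its points, $\Gamma^*$ separates two phases. We fix a continuous unit normal $\nu$ on $\Gamma^*$ and let $O(y)\in SO(3)$ have columns $\nu(y),\tau(y),e_3$.

In $\cY_i$ the elasticity tensor $\C(y)$ is constant, symmetric and positive definite on $\M^3_\sym$, and $Q(y,\xi):=\frac12\C(y)\xi:\xi$. The yield set $K(y)=K_i\subset\M^3_\dev$ is compact and convex, with
\begin{equation}\label{eq:K}
\{\xi\in\M^3_\dev:|\xi|\le r_K\}\subset K_i\subset\{\xi\in\M^3_\dev:|\xi|\le R_K\},\qquad r_K>0 .
\end{equation}
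No other relation between the $K_i$ is assumed. In $\cY_i$ the dissipation potential $H(y,\cdot)$ is the support function $H_i$ of $K_i$. At a point $y\in\Gamma^*$ between $\cY_i$ and $\cY_k$ we set, following \cite{FG12},
\begin{equation}\label{eq:H}
H(y,a\odot\nu):=\min\{H_i(a_+\odot\nu)+H_k(a_-\odot\nu):\ a=a_++a_-,\ a_\pm\perp\nu\}
\end{equation}
for $a\in\R^3$ with $a\perp\nu$. No other values of $H$ on $\Gamma$ will be needed. If $K_i\subset K_k$, then \eqref{eq:H} equals $H_i(a\odot\nu)$, which is the choice in \cite{BDV2}. If $\nu(y)$ points into $\cY_i$, we denote the two yield sets in the local frame by
\[
K_+(y):=O(y)^TK_iO(y),\qquad K_-(y):=O(y)^TK_kO(y).
\]

\subsection{The rescaled problem}
Let $KL(\tOm)$ be the space of Kirchhoff--Love displacements $u=(\bar u-x_3\nabla u_3,u_3)$ with $\bar u\in BD(\tom)$ and $u_3\in BH(\tom)$. Then $Eu=E\bar u-x_3D^2u_3$. For $w\in H^1(\tOm;\R^3)\cap KL(\tOm)$, the class $\cA_h(w)$ consists of the triples
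\[
(u,e,p)\in BD(\tOm)\times L^2(\tOm;\M^3_\sym)\times\Mb(\tOm;\M^3_\dev)
\]
such that $\Lambda_hEu=e+p$ in $\tOm$ and $(u,e,p)=(w,Ew,0)$ outside $\overline\Omega$. Our $e$ and $p$ are called $\Lambda_he$ and $\Lambda_hp$ in \cite{BDV2}. We set
\[
\cQ_h(e):=\int_\Omega Q(x'/\eps,e)\,dx,\qquad \cH_h(p):=\int_{\tOm}H(x'/\eps,p).
\]
The measure $p$ does not charge $\{x'/\eps\in\cS\}$. On $\{x'/\eps\in\Gamma^*\}$ it has the form $a\odot\nu\,\Hd^2$ with $a\perp\nu$. Hence $\cH_h(p)$ is well defined and lies between $r_K|p|(\tOm)$ and $R_K|p|(\tOm)$.

\subsection{The reduced problem}
For $y\notin\Gamma$ let $K_r(y):=\{\xi\in\M^2_\sym:\xi_\dev\in K(y)\}$, with support function $H_r(y,\cdot)$. Note that $H_r(y,\xi'')\le H(y,\xi)$ for $\xi\in\M^3_\dev$. To treat both regimes together we use the following notation.
\begin{itemize}
\item If $\gamma=0$, then $X=\tom$, $\cZ=I\times\cY$, $\pi\xi=\xi''$ and $H_\gamma=H_r$. For $\xi\in\M^2_\sym$, $\A_y\xi\in\M^3_\sym$ is the unique matrix with $(\A_y\xi)''=\xi$ and $(\C(y)\A_y\xi)e_3=0$.
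\item If $\gamma=+\infty$, then $X=\tOm$, $\cZ=\cY$ and $H_\gamma=H$, while $\pi$ and $\A_y$ are the identity.
\end{itemize}
In both cases $\tOm\times\cY=X\times\cZ$. We call $X$ the slow variable and $\cZ$ the cell.

\subsection{Definition of quasistatic evolutions}
Let $w:[0,\tf]\to H^1(\tOm;\R^3)\cap KL(\tOm)$ be absolutely continuous. For a dissipation functional $\cH$, let $\cD_\cH(p;t)$ be the supremum of $\sum_i\cH(p(t_{i+1})-p(t_i))$ over all partitions of $[0,t]$.

\begin{definition}\label{def:qs}
An \emph{$h$-quasistatic evolution} is a map $t\mapsto(u^h,e^h,p^h)(t)\in\cA_h(w(t))$ such that, for every $t$ and with $\sigma^h:=\C(x'/\eps)e^h$:
\begin{itemize}
\item[(qs1)] $\cQ_h(e^h(t))\le\cQ_h(e)+\cH_h(p-p^h(t))$ for all $(u,e,p)\in\cA_h(w(t))$;
\item[(qs2)] $\cQ_h(e^h(t))+\cD_{\cH_h}(p^h;t)=\cQ_h(e^h(0))+\int_0^t\int_\Omega\sigma^h:E\dot w\,dx\,ds<+\infty$.
\end{itemize}
\end{definition}

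For existence see \cite[Theorem 2.7]{FG12}. We use only (qs1) and (qs2).

\subsection{Two-scale convergence}
A bounded family $\mu^h\in\Mb(\tOm)$ converges two-scale weakly* to $\mu\in\Mb(\tOm\times\cY)$ if $\int\phi(x,x'/\eps)\,d\mu^h\to\int\phi\,d\mu$ for all $\phi\in C_c(\tOm\times\cY)$. For $f\in L^2(\Omega)$, extended by zero, let
\[
\cT_hf(x,y):=f(\eps\lfloor x'/\eps\rfloor+\eps y,x_3),\qquad y\in[0,1)^2 .
\]
This is an isometry into $L^2(\R^2\times I\times\cY)$. Weak and strong two-scale convergence in $L^2$ mean weak and strong convergence of $\cT_hf^h$ \cite{CDG}. The scalar product of $L^2(\Omega\times\cY)$ is denoted by $\langle\cdot,\cdot\rangle$.

\section{Compactness results}\label{sec:comp}

\subsection{Two-scale limits of scaled symmetrized gradients}

\begin{definition}\label{def:Ahom}
The class $\cA^{hom}_\gamma(w)$ consists of the triples $(u,E,P)$ with $u\in KL(\tOm)$, $E\in L^2(\tOm\times\cY)$ and $P\in\Mb(\tOm\times\cY)$ which equal $(w,Ew,0)$ outside $\overline\Omega$ and satisfy
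\begin{align}
Eu+E_y\mu-x_3D^2_y\kappa&=E+P&&\text{if }\gamma=0,\label{eq:kin0}\\
Eu+\begin{pmatrix}E_y\mu&\zeta'+D_y\kappa\\(\zeta'+D_y\kappa)^T&\zeta_3\end{pmatrix}&=E+P,\quad\tr P=0&&\text{if }\gamma=+\infty.\label{eq:kininf}
\end{align}
Here $\mu\in\Mb(X\times\cY;\R^2)$ and $\kappa\in\Mb(X\times\cY)$ have zero marginal on $X$, their displayed derivatives are bounded measures, and $\zeta\in\Mb(X;\R^3)$. Each measure is multiplied by Lebesgue measure in the variables it does not depend on. For $\gamma=0$, $E$ and $P$ take values in $\M^2_\sym$.
\end{definition}

The next result is \cite[Proposition 4.1 and Theorem 4.14]{BDV2}, applied on $\tom$. It is purely kinematic and involves no assumption on the phases.

\begin{theorem}\label{thm:comp}
If $(u^h,e^h,p^h)\in\cA_h(w)$ is bounded in $BD\times L^2\times\Mb$, then along a subsequence $u^h\to u$ weakly* in $BD(\tOm)$, $\pi e^h\to E$ two-scale weakly, and $\pi p^h\to P$ two-scale weakly*, with $(u,E,P)\in\cA^{hom}_\gamma(w)$.
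\end{theorem}

A \emph{cell configuration} is a triple $(A,E,P)$ with $E\in L^2(\cZ)$ and $P\in\Mb(\cZ)$ which satisfies \eqref{eq:kin0} or \eqref{eq:kininf} on $\cZ$, with $A$ in place of $Eu$ and with $\mu\in BD(\cY)$. For $\gamma=0$ we require that $A:I\to\M^2_\sym$ be affine and $\kappa\in BH(\cY)$. For $\gamma=+\infty$ we require $A\in\M^2_\sym$, $\kappa\in BV(\cY)$ and $\zeta\in\R^3$. Integrating $(Eu,E,P)$ in the slow variable against $\varphi\in C_c(X)$ gives a cell configuration $(A_\varphi,E_\varphi,P_\varphi)$. Set
\[
\B_0(j):=(j_1+x_3j_3)\,e_1\otimes e_1+j_2\,e_1\odot e_2\quad(j\in\R^3),\qquad
\B_\infty(j):=(j_1e_2+j_2e_3)\odot e_1\quad(j\in\R^2).
\]

\begin{lemma}\label{lem:J}
If $(u,E,P)\in\cA^{hom}_\gamma(w)$, then $P$ does not charge $\tOm\times\cS$, and there is a unique bounded vector measure $J$ on $X\times\Gamma^*$ such that $P=O\,\B_\gamma(J)\,O^T$ on $\tOm\times\Gamma^*$. The same holds for cell configurations, with $J\ll\Hd^1$ a measure on $\Gamma^*$.
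\end{lemma}

\begin{proof}
For a cell configuration use the jump formulas of Section \ref{sec:prel}. If $\gamma=0$, the density of $J$ is $([\mu]\cdot\nu,[\mu]\cdot\tau,-[\nabla\kappa]\cdot\nu)$. If $\gamma=+\infty$, it is $([\mu]\cdot\tau,2[\kappa])$, because $\tr P=0$ forces $[\mu]\cdot\nu=0$. In the two-scale case, define $J$ by the corresponding components of $O^TPO$, taking moments in $x_3$ if $\gamma=0$. The assertions are linear in $P$ and hold for every $P_\varphi$, so they hold for $P$.
\end{proof}

\subsection{A priori estimates}
The argument for the next lemma comes from \cite[Theorem 5.2]{DDM}.

\begin{lemma}\label{lem:time}
Let $(u^h,e^h,p^h)$ be $h$-quasistatic evolutions with $e^h(0)$ bounded in $L^2$. Then $\sigma^h(t)$ is $h$-equilibrated in $\omega$ and $\sigma^h_\dev(t)\in K(x'/\eps)$ a.e.\ in $\Omega$. Moreover, if $\Delta$ denotes the increment between times $s<t$,
\begin{equation}\label{eq:AC}
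\|\Delta u^h\|_{BD}+\|\Delta e^h\|_{L^2}+\|\Delta p^h\|_{\Mb}\le C\int_s^t\|\dot w\|_{H^1}\,dr ,
\end{equation}
with $C$ independent of $h$.
\end{lemma}

\begin{proof}
Taking first variations in (qs1) gives
\begin{equation}\label{eq:EL}
\cH_h(p)\ge-\int_\Omega\sigma^h(s):e\,dx\qquad\text{for all }(u,e,p)\in\cA_h(0).
\end{equation}
The choices $(\pm V,\pm\Lambda_hEV,0)$ and $(0,-\xi,\xi)$ with $\xi\in L^2(\Omega;\M^3_\dev)$ give the first two assertions. By (qs2),
\begin{equation}\label{eq:incr}
\cH_h(\Delta p^h)\le\int_s^t\int_\Omega\sigma^h:E\dot w\,dx\,dr-\Delta\cQ_h(e^h).
\end{equation}
Combining this with \eqref{eq:EL} for $(\Delta u^h-\Delta w,\Delta e^h-E\Delta w,\Delta p^h)$ yields
\[
\cQ_h(\Delta e^h)\le\int_s^t\int_\Omega(\sigma^h(r)-\sigma^h(s)):E\dot w(r)\,dx\,dr .
\]
The map $e^h$ is bounded in time by (qs2). Taking the supremum over the upper endpoint in $[s,t]$ gives the bound for $\Delta e^h$. Then \eqref{eq:incr} bounds $\Delta p^h$, and the Korn--Poincar\'e inequality bounds $\Delta u^h$.
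\end{proof}

\section{Two-scale statics and duality}\label{sec:statics}

\subsection{The interface problem}
Let $K_\pm$ be compact convex sets satisfying \eqref{eq:K}.

\subsubsection{Case $\gamma=0$}
For a matrix field $S$ on $I$ let $\br_0(S):=(\bar S_{11},\bar S_{12},\hat S_{11})$, so that $\int_IS:\B_0(j)\,dx_3=\br_0(S)\cdot j$.

\begin{definition}
A \emph{layer field} for $(K_+,K_-)$ is a field $T=T(s,x_3)$, with $s=y_1$, which is $1$-equilibrated in $\R^2$ and satisfies $T_\dev\in K_\pm$ a.e.\ in $\{\pm s>0\}$. It is \emph{regular} if it vanishes for $x_3$ outside a compact subset of $I$, is smooth on each side up to $s=0$, and is independent of $s$ on each of the sets $\{\pm s\ge L\}$ for some $L$.
\end{definition}

Equilibrium means that the extension of $T$ by zero satisfies
\begin{equation}\label{eq:strip}
\partial_s(Te_1)+\partial_3(Te_3)=0\quad\text{in }\mathcal D'(\R^2).
\end{equation}
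In particular $Te_1$ is continuous if $T$ is regular. By Lemma \ref{lem:pressure},
\begin{equation}\label{eq:uloc}
\sup_{a\in\R}\|T\|_{L^2((a,a+1)\times I)}\le CR_K .
\end{equation}
By \eqref{eq:plate}, $\bar T_{11}$ and $\bar T_{12}$ are constant and $\hat T_{11}$ is affine, hence constant by \eqref{eq:uloc}. We may therefore define
\begin{equation}\label{eq:R0}
\cR_0(K_+,K_-):=\{\br_0(T):\ T\text{ is a layer field for }(K_+,K_-)\}\subset\R^3 .
\end{equation}
This set is convex, and compact by \eqref{eq:uloc}. It contains a ball centered at $0$, as one sees from small fields independent of $s$ with $Te_3=0$.

Let $T$ be a bounded layer field with compact support in $x_3\in I$. Choose $T^0\in C_c^\infty(I;\M^2_\sym)$ with $T^0_{22}=0$ and $\br_0(T^0)=\br_0(T)$. Let $\Phi$ be the second primitive of $(T-T^0)_{11}$ and $\Psi$ the primitive of $(T-T^0)_{12}$ in $x_3$, starting from $x_3=-\frac12$. Both have compact support in $x_3\in I$, since $\br_0(T-T^0)=0$. With $\Theta=T_{22}$, integration of \eqref{eq:strip} in $x_3$ gives
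\begin{equation}\label{eq:pot}
T-T^0=\cL(\Phi,\Psi,\Theta):=\begin{pmatrix}\partial_3^2\Phi&\partial_3\Psi&-\partial_s\partial_3\Phi\\ \partial_3\Psi&\Theta&-\partial_s\Psi\\-\partial_s\partial_3\Phi&-\partial_s\Psi&\partial_s^2\Phi\end{pmatrix},
\end{equation}
with $(\Phi,\Psi,\Theta)\in W^{2,\infty}\times W^{1,\infty}\times L^\infty$ on $\R^2$. Conversely, for any such triple with compact support in $x_3\in I$, the field $\cL(\Phi,\Psi,\Theta)$ solves \eqref{eq:strip} and has $\br_0=0$.

\begin{lemma}\label{lem:reg}
The vectors $\br_0(T)$ with $T$ regular are dense in $\cR_0(K_+,K_-)$.
\end{lemma}

\begin{proof}
\step{Step 1.} Given a layer field, replace it by $T(s/\lambda,x_3/\lambda)$ with $\lambda<1$, and convolve in $x_3$ with a narrow even mollifier. The result, still called $T$, is a layer field with compact support in $x_3\in I$. The components of $\br_0$ are multiplied by $\lambda,\lambda,\lambda^2$. For every $m$, the field $\partial_3^mT_\dev$ is bounded, and hence so is $\partial_s\partial_3^mT_{11}=-\partial_3^{m+1}T_{13}$. By \eqref{eq:uloc}, $\int_a^{a+1}|\partial_3^mT_{11}(s,x_3)|^2ds$ is bounded uniformly in $a$ and $x_3$. So $\partial_3^mT_{11}$ is bounded, and therefore $\partial_3^mT$ is bounded. Thus \eqref{eq:pot} holds, and all $x_3$-derivatives of $\Pi:=(\Phi,\Psi,\Theta)$ lie in $W^{2,\infty}\times W^{1,\infty}\times L^\infty$.

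\step{Step 2.} Along a sequence $L\to\infty$, the means of $\Pi$ over $0<\pm s<L$ converge with all derivatives to triples $\Pi^\pm(x_3)$. The means of $T$ converge to $T^\pm:=T^0+\cL\Pi^\pm$, so $T^\pm_\dev\in K_\pm$. On $\{\pm s>0\}$ replace $\Pi$ by $\chi(s/L)\Pi+(1-\chi(s/L))\Pi^\pm$. The new field differs from a convex combination of $T$ and $T^\pm$ by $O(1/L)$ in $L^\infty$.

\step{Step 3.} On $\{\pm s>0\}$ replace $\Pi(s,\cdot)$ by $\int\varrho(a)\Pi(s\pm a,\cdot)\,da$, where $\varrho$ is a mollifier supported in $(0,\eta)$. On each side this makes the field smooth and replaces it by an average of its values on that side. It creates jumps $b_0,b_1,b_2$ of $\Phi,\partial_s\Phi,\Psi$ at $s=0$, which are $O(\eta)$ in $C^2(\overline I)$ by Step 1. We remove them by subtracting $\chi(s)(b_0+sb_1,b_2,0)$ from $\Pi$ on $\{s>0\}$. This changes the field by $O(\eta)$.

Steps 2 and 3 preserve \eqref{eq:strip} and $\br_0$. Given $\theta>0$, for $L$ large and $\eta$ small the final deviator is within $\theta$ of $K_\pm$. Multiplying the field by $r_K/(r_K+\theta)$ gives a regular layer field.
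\end{proof}

\subsubsection{Case $\gamma=+\infty$}
For $S\in\M^3_\sym$ let $\br_\infty(S):=(S_{12},S_{13})$, so that $S:\B_\infty(j)=\br_\infty(S)\cdot j$. Set
\[
\cR_\infty(K_+,K_-):=\br_\infty(K_+)\cap\br_\infty(K_-).
\]
In this regime a \emph{regular layer field} is a field $T$ equal to constants $T^\pm$ on $\{\pm s>0\}$, with $T^\pm_\dev\in K_\pm$ and $T^+e_1=T^-e_1$. We put $T^0:=T^-$. Every point of $\cR_\infty$ equals $\br_\infty(T)$ for such a field, because the entries $11$ can be matched by adding a multiple of $\Id$.

\subsubsection{The homogenized dissipation}
For $y\in\Gamma^*$ let
\[
\cR_\gamma(y):=\cR_\gamma(K_+(y),K_-(y)),\qquad H^\Gamma_\gamma(y,j):=\max_{r\in\cR_\gamma(y)}r\cdot j .
\]
The set $\cR_\gamma$ is monotone and one-homogeneous in the pair $(K_+,K_-)$. By \eqref{eq:K}, on a short arc of $\Gamma^*$ the Hausdorff distance therefore satisfies
\begin{equation}\label{eq:cont}
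d_{\rm H}(\cR_\gamma(y),\cR_\gamma(y_0))\le C|\nu(y)-\nu(y_0)| .
\end{equation}
With $J$ from Lemma \ref{lem:J} we define
\begin{equation}\label{eq:Hhom}
\cQ^{hom}_\gamma(E):=\int_{\Omega\times\cY}Q(y,\A_yE),\qquad
\cH^{hom}_\gamma(P):=\int_{\tOm\times(\cY\setminus\Gamma)}H_\gamma(y,P)+\int_{X\times\Gamma^*}H^\Gamma_\gamma(y,J).
\end{equation}
For a cell configuration, $\cH^{cell}_\gamma(P)$ is defined by the same formula without the slow variable.

\begin{remark}\label{rem:KL}
The support function of an intersection of two convex bodies with a common interior point is the inf-convolution of their support functions. Hence $H^\Gamma_\infty(y,j)=H(y,O\B_\infty(j)O^T)$, and $\cH^{hom}_\infty(P)=\int H(y,P)$ with $H$ as in \eqref{eq:H}.

For $\gamma=0$, let $G_\pm:=\{(\xi_{11},\xi_{12}):\xi\in\M^2_\sym,\ \xi_\dev\in K_\pm\}$, and let $\cP(G)$ be the set of vectors $\int_I(g_1,g_2,x_3g_1)\,dx_3$ with $g:I\to G$ measurable. Then
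\begin{equation}\label{eq:sandwich}
\cP(G_+\cap G_-)\subset\cR_0(K_+,K_-)\subset\cP(G_+)\cap\cP(G_-).
\end{equation}
For the first inclusion use fields with $Te_3=0$ which are independent of $s$ on each side. For the second, note that weak limits of the means of $T$ over $0<\pm s<L$ have zero third column, by \eqref{eq:strip} and \eqref{eq:uloc}. The support function of the last set in \eqref{eq:sandwich} is
\begin{equation}\label{eq:HKL}
H^{KL}(j):=\min_{j=j_++j_-}\int_I\big(H_{r,+}(\B_0(j_+))+H_{r,-}(\B_0(j_-))\big)\,dx_3 ,
\end{equation}
where $H_{r,\pm}$ are the reduced potentials of $K_\pm$. This is the inf-convolution of the two plate dissipations; an interface term of this type arises in \cite{BVZ}. We have $H^\Gamma_0\le H^{KL}$, with equality if $G_+$ and $G_-$ are nested. In particular, for ordered phases \eqref{eq:Hhom} is the dissipation of \cite{BDV2} in both regimes.
\end{remark}

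\subsection{Lower semicontinuity of the dissipation}
Fix a regular layer field $T$, with $T^0$ as above, and a function $\beta\in C_c^\infty(I)$ with $\beta\ge0$. If $\gamma=0$, we require $\beta\le1$ and $\beta=1$ on an interval containing the $x_3$-supports of $T$ and $T^0$. If $\gamma=+\infty$, we require $\int\beta=1$.

\begin{lemma}\label{lem:key}
Let $\eta,\rho\in(0,\frac12]$, and let $g\in C^1(-3,3)$ satisfy $g(0)=0$ and $|g'|\le\eta$. Set $d:=y_1-g(y_2)$ and $f:=\psi(y_2)\chi(d/\rho)\beta(x_3)$. Let $H$ be the dissipation potential of the body $W_3\times I$ with yield sets $K_\pm$ in $\{\pm d>0\}$. Let $0<\delta\le\rho$ and $\vartheta=\delta/\rho$ if $\gamma=0$, and let $\delta=1$ and $\vartheta=0$ if $\gamma=+\infty$. If $U\in BD(W_3\times I)$ and $\Lambda_\delta EU=e+p$ with $e\in L^2$ and $\tr p=0$, then
\[
\int fH(y,p)\ge\int fT^0:dp-C\int_{\supp f}|e|-C(\eta+\rho+\vartheta)\,(|e|+|p|)(W_3\times I).
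\]
The constant $C$ depends only on $K_\pm,T,T^0,\beta,\psi,\chi$.
\end{lemma}

\begin{proof}
Below, $T$ and $T^1:=T-T^0$ are evaluated at $(d/\delta,x_3)$. Let $D=W_2\times I'$, where $I'\Subset I$ is an open interval containing $\supp\beta$.

\step{Step 1.} We claim that, for $U$ smooth on $\overline D$ and $F=\Lambda_\delta EU$,
\begin{equation}\label{eq:smooth}
\Big|\int fT^1:F\Big|\le C(\eta+\rho+\vartheta)\int_D|F| .
\end{equation}
Since $|EU|\le|F|$, we may subtract a rigid motion and assume $\int_D|U|\le C\int_D|F|$. Put $\check U(d,y_2,x_3):=U(d+g(y_2),y_2,x_3)$. For $v\in\{e_1,e_1+e_2,e_1+e_3\}$, the derivative of $U\cdot v$ in the direction $v$ is $EUv\cdot v$, and $v$ is uniformly transversal to the level sets of $d$. Integrating along these directions gives
\begin{equation}\label{eq:trace}
\sup_{|d|\le1/2}\int_{(-1,1)\times I'}|\check U(d,\cdot)|\le C\int_D|F| .
\end{equation}
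Let $G(d,x_3)$ be any entry of $\chi(d/\rho)\beta T^1$. It is bounded and vanishes for $|d|\ge\rho$. Because $T$ is regular, $|\partial_dG|$ is dominated, uniformly in $x_3$, by a measure in $d$ of mass at most $C$. We write $\partial_2U=\partial_2\check U-g'\partial_d\check U$ and integrate by parts, in $y_2$ in the first term and in $d$ in the second. By \eqref{eq:trace}, for all indices $k,l,m$,
\begin{equation}\label{eq:tang}
\Big|\int fT^1_{kl}\,\partial_2U_m\Big|\le C(\rho+\eta)\int_D|F| .
\end{equation}

If $\gamma=+\infty$, then $T^1e_1=0$, so that
\[
T^1:F=T^1_{22}\partial_2U_2+T^1_{23}(\partial_2U_3+\partial_3U_2)+T^1_{33}\partial_3U_3 .
\]
The terms with $\partial_2$ are covered by \eqref{eq:tang}. Those with $\partial_3$ are bounded by $C\rho\int_D|F|$, by an integration by parts and \eqref{eq:trace}. This gives \eqref{eq:smooth}.

If $\gamma=0$, take $\Phi,\Psi$ from \eqref{eq:pot} and set $\phi=f\Phi(d/\delta,x_3)$ and $\zeta=f\Psi(d/\delta,x_3)$. Define a symmetric field $S$ by
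\begin{gather*}
S_{11}=\partial_3^2\phi,\qquad S_{13}=-\delta\partial_1\partial_3\phi,\qquad S_{33}=\delta^2\partial_1^2\phi,\\
S_{12}=\partial_3\zeta=fT^1_{12},\qquad S_{23}=-\delta\partial_1\zeta,\qquad S_{22}=fT^1_{22}.
\end{gather*}
Then $|S-fT^1|\le C\delta/\rho$. For each fixed $y_2$, integration by parts in $(y_1,x_3)$ shows that the entries $11$, $13$, $33$ contribute
\[
\int\partial_3^2\phi\,\partial_1U_1-\partial_1\partial_3\phi\,(\partial_3U_1+\partial_1U_3)+\partial_1^2\phi\,\partial_3U_3=0
\]
to $\int S:F$. For the entries $12$ and $23$ we use $\int\partial_k\zeta\,\partial_lV=\int\partial_l\zeta\,\partial_kV$ and $\partial_1U_3=2\delta F_{13}-\partial_3U_1$. They contribute
\[
\int\partial_3\zeta\,(\partial_1U_2+\partial_2U_1)-\partial_1\zeta\,(\partial_3U_2+\partial_2U_3)=2\int fT^1_{12}\,\partial_2U_1-2\delta\int\partial_2\zeta\,F_{13}.
\]
The entry $22$ contributes $\int fT^1_{22}\partial_2U_2$. Since $\delta|\partial_2\zeta|\le C(\rho+\eta)$, the claim follows from \eqref{eq:tang}.

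\step{Step 2.} Apply \eqref{eq:smooth} to radial mollifications of $U$, move the mollifier onto $fT^1$, and use dominated convergence. Denoting by $*$ the mean of the two one-sided limits on $\{d=0\}$, we obtain
\[
\Big|\int(fT^1)^*:dp\Big|\le C\int_{\supp f}|e|+C(\eta+\rho+\vartheta)(|e|+|p|)(W_3\times I).
\]
It remains to show that $(fT)^*:p\le fH(y,p)+C\eta|p|$. Off the interface this follows from $T_\dev\in K_\pm$. On the interface, $p=a\odot\nu\,\Hd^2$ with $a\perp\nu$. The one-sided limits $T^\pm$ satisfy $T^+e_1=T^-e_1$, so $|(T^+-T^-)\nu|\le C\eta$. An optimal splitting in \eqref{eq:H} has $|a_\pm|\le C|a|$, and therefore
\[
T^*:(a\odot\nu)\le T^+:(a_+\odot\nu)+T^-:(a_-\odot\nu)+C\eta|a|\le H(y,a\odot\nu)+C\eta|a| .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:lsc}
Let $(u^h,e^h,p^h)\in\cA_h(w)$ be bounded and converge to $(u,E,P)$ as in Theorem \ref{thm:comp}. Then $\cH^{hom}_\gamma(P)\le\liminf_h\cH_h(p^h)$.
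\end{proposition}

\begin{proof}
Take a subsequence realizing the lower limit. We may assume that $H(x'/\eps,p^h)$ and $|e^h|+|p^h|$, integrated in $x_3$ if $\gamma=0$, converge two-scale weakly* to measures $\fm$ and $\fn$ on $X\times\cY$. Then $\fm(X\times\cY)\le\lim\cH_h(p^h)$ and $|J|\le C\fn$. Reshetnyak's theorem \cite[Theorem 2.38]{AFP} in each phase shows that $\fm(X\times(\cY\setminus\Gamma))$ is at least the first term of $\cH^{hom}_\gamma(P)$. We have to prove
\begin{equation}\label{eq:goal}
\fm\ge H^\Gamma_\gamma(y,J)\qquad\text{on }X\times\Gamma^* .
\end{equation}

\step{Step 1.} Fix $y_0\in\Gamma^*$ and rotate the in-plane axes, together with the lattice, so that $O(y_0)=\Id$. Let $T$ be a regular layer field for $(K_+(y_0),K_-(y_0))$ and $r=\br_\gamma(T)$. Let $\Gamma_0\ni y_0$ be an open arc which is a graph over the $y_2$-axis with slope at most $\eta\le\frac12$. We show that
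\begin{equation}\label{eq:local}
\fm\ge r\cdot J-C\eta\,\fn\qquad\text{on }X\times\Gamma_0,
\end{equation}
with $C$ depending on $T$ but not on $\eta$.

Let $y_*\in\Gamma_0$, let $R>0$ be small, and let $0\le\varphi\in C_c(X)$. For each lattice point $k$ set $x_k=\eps(k+y_*)$ and $\ell=\eps R$. Define on $W_3\times I$
\begin{align*}
U(y,x_3)&=\big(\ell^{-1}u^h_1,\ell^{-1}u^h_2,\ell^{-2}u^h_3\big)(x_k+\ell y,x_3),&\delta&=h/\ell,&&\text{if }\gamma=0,\\
U(y,x_3)&=\ell^{-1}\big(u^h_1,u^h_2,h^{-1}u^h_3\big)(x_k+\ell y,b+\ell x_3/h),&\delta&=1,&&\text{if }\gamma=+\infty,
\end{align*}
where $b\in I$. In both cases $\Lambda_\delta EU$ is the rescaled copy of $e^h+p^h$. Apply Lemma \ref{lem:key}, multiply by $\ell^2\varphi(x_k)$ or $\ell^2\varphi(x_k,b)$, and sum over $k$. If $\gamma=+\infty$, integrate also in $b$. For small $h$, all windows with nonzero weight lie in $\tOm$.

Now let $h\to0$. Then $\vartheta\to0$ if $\gamma=0$. If $\gamma=+\infty$, then $\ell/h\to0$, and the factor $\beta$ disappears in the limit because $\int\beta=1$. The term containing $\int_{\supp f}|e|$ is $O(\rho^{1/2})$ by the Cauchy--Schwarz inequality. Letting next $\rho\to0$ leaves only the contribution of the interface. Since $|O-\Id|\le C\eta$ on $\Gamma_0$, we have $T^0:P\ge r\cdot J-C\eta|J|$ there, after integration in $x_3$ if $\gamma=0$. Thus
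\[
\int_{X\times\Gamma_0}\varphi\,\psi\Big(\frac{y_2-y_{*,2}}R\Big)\,d(\fm-r\cdot J)\ge-C\eta\int_{X\times(y_*+R\overline W_3)}\varphi\,d\fn .
\]
Multiply by $\phi(y_*)/R$ with $0\le\phi\in C_c(\Gamma_0)$, integrate with respect to $y_{*,2}$, and let $R\to0$. This gives \eqref{eq:local} tested against $\varphi\phi$, which suffices.

\step{Step 2.} Given $\theta>0$, choose finitely many regular layer fields whose vectors $r_l=\br_\gamma(T_l)$ are $\theta$-dense in $\cR_\gamma(y_0)$; for $\gamma=0$ this uses Lemma \ref{lem:reg}. Since $\Gamma^*$ is $C^1$, we can shorten $\Gamma_0$ so that $\eta\le\theta$ and $C\eta\le\theta$ in \eqref{eq:local} for each of them. By \eqref{eq:cont},
\[
\fm\ge\max_l\,(r_l\cdot J)-\theta\fn\ge H^\Gamma_\gamma(y,J)-C\theta\fn\qquad\text{on }X\times\Gamma_0,
\]
where $C$ now depends only on $r_K$ and $R_K$. As $y_0$ is arbitrary, this holds on $X\times\Gamma^*$. Letting $\theta\to0$ proves \eqref{eq:goal}.
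\end{proof}

\subsection{Stress-plastic strain duality on the cell}

\begin{definition}
The set $\cK_0$ consists of the fields $\Sigma\in L^2(I\times\cY;\M^2_\sym)$ with $\Sigma\in K_r(y)$ a.e.\ which satisfy \eqref{eq:plate} on $\cY$. The set $\cK_\infty$ consists of the fields $\Sigma\in L^2(\cY;\M^3_\sym)$ with $\Sigma_\dev\in K(y)$ a.e., $\partial_1(\Sigma e_1)+\partial_2(\Sigma e_2)=0$, and $\int_\cY\Sigma e_3\,dy=0$. Finally, $\cK^*_\gamma$ is the set of $\Sigma\in\cK_\gamma$ such that
\begin{equation}\label{eq:cellhill}
\cH^{cell}_\gamma(P)\ge\int_\cZ\Sigma:(A-E)\qquad\text{for every cell configuration }(A,E,P).
\end{equation}
\end{definition}

The set $\cK^*_\gamma$ is convex and closed in $L^2(\cZ)$, and it contains $0$. To verify \eqref{eq:cellhill} we average along the interface with the kernel $\psi_n(y):=\psi(y_1)\psi(y_2/n)/n$.

\begin{lemma}\label{lem:flat}
Let $S$ be square integrable, with $|S_\dev|\le R_K$ and with $S_\dev\in K_\pm$ where $\pm y_1>1/n$. If $\gamma=0$, assume that $S$ is $1$-equilibrated in $W_n$. If $\gamma=+\infty$, assume that $S=S(y)$ and $\partial_1(Se_1)+\partial_2(Se_2)=0$ in $W_n$. Then
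\[
\dist\Big(\int_{W_n}\psi_n\,\br_\gamma(S)\,dy,\ \cR_\gamma(K_+,K_-)\Big)\le\theta_n,
\]
where $\theta_n\to0$ as $n\to\infty$ and $\theta_n$ does not depend on $S$.
\end{lemma}

\begin{proof}
It suffices to show that, for any sequence of such fields $S_n$, a subsequence of the integrals converges to a point of $\cR_\gamma$. Let
\[
T_n(s,\cdot):=\frac1n\int\psi(t/n)S_n(s,t,\cdot)\,dt,\qquad F_n(s,\cdot):=\frac1{n^2}\int\psi'(t/n)S_n(s,t,\cdot)e_2\,dt .
\]
The integrals in the statement equal $\int\psi(s)\,\br_\gamma(T_n(s,\cdot))\,ds$. By convexity, $(T_n)_\dev\in K_\pm$ for $\pm s>1/n$.

Let $\gamma=0$. Lemma \ref{lem:pressure} on unit squares shows that $T_n$ and $nF_n$ are bounded in $L^2_{\rm loc}(\R;L^2(I))$. The zero extensions satisfy $\partial_s(T_ne_1)+\partial_3(T_ne_3)=F_n$. So every weak cluster point of $T_n$ is a layer field, and the claim follows.

Let $\gamma=+\infty$. The gradient of $q_n=\frac13\tr S_n$ is the divergence of a bounded field. After subtracting a constant multiple of $\Id$ from $S_n$, Bogovski\u{\i}'s theorem and scaling give $\|S_n\|_{L^2(W_n)}\le Cn$. Hence $\partial_s(T_ne_1)=F_n$ has norm at most $Cn^{-1/2}$ in $L^1(-1,1)$. A subsequence of the bounded functions $\br_\infty(T_n)$ therefore converges uniformly on $(-1,1)$ to a constant. This constant belongs to both $\br_\infty(K_+)$ and $\br_\infty(K_-)$.
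\end{proof}

\begin{proposition}\label{prop:cell}
\begin{itemize}
\item[(a)] $\cK^*_\infty=\cK_\infty$.
\item[(b)] Let $\Sigma\in\cK_0$. Suppose that on a disc around each point of $\Gamma^*$ the field $\Sigma$ is the weak $L^2$ limit of $\delta_k$-equilibrated fields $S_k$ with $(S_k)_\dev\in K(y)$ a.e., where $\delta_k\to0$. Then $\Sigma\in\cK^*_0$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $\Sigma$ and a cell configuration $(A,E,P)$, and write $J=j\,\Hd^1$.

\step{Step 1.} As in the construction of the Kohn--Temam pairing \cite{KT}, let $\Sigma_k$ be mollifications of $\Sigma$ in $y$. They satisfy the linear constraints in the definition of $\cK_\gamma$, so
\[
\int_\cZ\Sigma_k:dP=\int_\cZ\Sigma_k:(A-E)\longrightarrow\int_\cZ\Sigma:(A-E).
\]
At each $y\notin\Gamma$, the field $\Sigma_k$ satisfies the yield constraint for large $k$. By Fatou's lemma, the upper limit of the part of $\int\Sigma_k:dP$ off $\Gamma$ is at most the bulk term of $\cH^{cell}_\gamma(P)$. The remaining part is $\int_{\Gamma^*}r_k\cdot j\,d\Hd^1$, where $r_k:=\br_\gamma(O^T\Sigma_kO)$ is bounded. We may assume that $r_k\to r$ weakly* in $L^\infty(\Gamma^*)$. It remains to show that $r\cdot j\le H^\Gamma_\gamma(y,j)$ a.e.

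\step{Step 2.} Fix $y_0\in\Gamma^*$ and $\theta>0$, and rotate the axes so that $O(y_0)=\Id$. Choose $n$ with $\theta_n\le\theta$ for the pair $K_\pm(y_0)$. Choose a small disc $B$ around $y_0$ such that, near $\overline B$, the interface is a graph with slope at most $\min\{\theta,n^{-2}\}$. In case (a) put $S_k=\Sigma$ and $\delta_k=1/k$. In both cases define, for $y\in B$ and $k$ large,
\[
\widetilde\Sigma_k(y,\cdot):=\int\psi_n(z)\,\pi S_k(y+\delta_kz,\cdot)\,dz .
\]
These fields are smooth in $y$, converge weakly in $L^2$ to $\Sigma$, and satisfy the same differential equations as $\Sigma$. If $\gamma=0$, their moments are bounded by Lemma \ref{lem:pressure}. If $\gamma=+\infty$, their deviators are bounded. The bounds are independent of $k$ and $n$. For $y\in\Gamma\cap B$, Lemma \ref{lem:flat} applies to $z\mapsto S_k(y+\delta_kz,\cdot)$. Together with \eqref{eq:cont} and $|O-\Id|\le C\theta$, it shows that $\widetilde r_k:=\br_\gamma(O^T\widetilde\Sigma_kO)$ satisfies
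\begin{equation}\label{eq:tilder}
\widetilde r_k\cdot j\le H^\Gamma_\gamma(y,j)+C\theta|j|\qquad\text{on }\Gamma\cap B .
\end{equation}

\step{Step 3.} The difference $\Xi_k=\Sigma_k-\widetilde\Sigma_k$ tends weakly to zero. Let $\phi\in C_c^\infty(B)$. If $\gamma=0$, then by \eqref{eq:plate}
\begin{align*}
\int\phi\,\bar\Xi_k:dE\mu&=-\int\bar\Xi_k:(\mu\odot\nabla\phi)\to0,\\
\int\phi\,\hat\Xi_k:dD^2\kappa&=-\int\hat\Xi_k:(2\nabla\kappa\odot\nabla\phi+\kappa D^2\phi)\to0 .
\end{align*}
If $\gamma=+\infty$, the same integration by parts in \eqref{eq:kininf} gives $\int\phi\,(\Xi_k)_\dev:dP\to0$, because $\mu,\kappa,E\in L^2$. The fields $\bar\Xi_k,\hat\Xi_k$, or $(\Xi_k)_\dev$, are uniformly bounded, and $C_c^\infty(B)$ is dense in $L^1$ of any finite measure on $B$. So these limits persist when $\phi$ is the indicator function of a Borel set $G\subset\Gamma\cap B$. This means that $\int_G(r_k-\widetilde r_k)\cdot j\,d\Hd^1\to0$. By \eqref{eq:tilder}, $r\cdot j\le H^\Gamma_\gamma(y,j)+C\theta|j|$ a.e.\ on $\Gamma\cap B$. Since $y_0$ and $\theta$ are arbitrary, the proof is complete.
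\end{proof}

\subsection{Admissible stress configurations}

\begin{definition}
The set $\cK^{hom}_\gamma$ consists of the fields $\Sigma\in L^2(\Omega\times\cY)$ whose restriction to the cell belongs to $\cK^*_\gamma$ for a.e.\ value of the slow variable, and whose mean $\sigma:=\int_\cY\Sigma\,dy$ satisfies \eqref{eq:plate} in $\omega$.
\end{definition}

\begin{proposition}\label{prop:stress}
Let $\sigma^h$ be $h$-equilibrated in $\omega$, with $\sigma^h_\dev\in K(x'/\eps)$ a.e. If $\sigma^h\to\Sigma$ two-scale weakly in $L^2$, then $\Sigma\in\cK^{hom}_\gamma$.
\end{proposition}

\begin{proof}
Membership in $\cK_\gamma$ and the equations for $\sigma$ are obtained as in \cite[Propositions 5.24 and 5.27]{BDV2}. We recall the argument. The yield constraint passes to the weak limit of $\cT_h\sigma^h$ by convexity, and \eqref{eq:plate} passes to the weak limit of $\sigma^h$. For $\gamma=0$, testing with $(h\phi_1,h\phi_2,h^2\phi_3)(x,x'/\eps)$ gives $\Sigma e_3=0$. Testing with the Kirchhoff--Love field with components $\eps(\phi_1,\phi_2)(x',x'/\eps)$ and $\eps^2\phi_3(x',x'/\eps)$ gives \eqref{eq:plate} on $\cY$. For $\gamma=+\infty$, the test fields $\eps(\phi_1,\phi_2,h\phi_3)(x,x'/\eps)$ and $(h\phi_1,h\phi_2,h^2\phi_3)(x)$ give the two linear constraints in $\cK_\infty$. By Proposition \ref{prop:cell}(a), this settles the case $\gamma=+\infty$.

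Let $\gamma=0$ and let $\varphi\in C_c(\omega)$ be a probability density. For $y$ in a disc of radius less than $\frac12$, set
\[
S^h(y,x_3):=\frac{\sum_{k\in\mathbb Z^2}\varphi(\eps k)\,\sigma^h(\eps(k+y),x_3)}{\sum_{k\in\mathbb Z^2}\varphi(\eps k)} .
\]
For small $h$ this field is $(h/\eps)$-equilibrated and satisfies $S^h_\dev\in K(y)$. It converges weakly in $L^2$ to $\Sigma_\varphi:=\int_\omega\varphi\Sigma\,dx'\in\cK_0$. By Proposition \ref{prop:cell}(b), $\Sigma_\varphi\in\cK^*_0$. Since $\cK^*_0$ is closed, $\Sigma(x',\cdot)\in\cK^*_0$ at every Lebesgue point $x'$.
\end{proof}

\subsection{The principle of maximum plastic work}

\begin{theorem}\label{thm:hill}
If $\Sigma\in\cK^{hom}_\gamma$ and $(u,E,P)\in\cA^{hom}_\gamma(0)$, then $\cH^{hom}_\gamma(P)\ge-\langle\Sigma,E\rangle$.
\end{theorem}

\begin{proof}
Let $\mathfrak d$ be the marginal on $X$ of the measure whose total mass is $\cH^{hom}_\gamma(P)$ in \eqref{eq:Hhom}.

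\step{Step 1.} Let $0\le\varphi\in C_c(X)$. By Jensen's inequality, $\cH^{cell}_\gamma(P_\varphi)\le\int\varphi\,d\mathfrak d$. Hence \eqref{eq:cellhill} gives, for $\Xi\in\cK^*_\gamma$ and $\xi:=\int_\cY\Xi\,dy$,
\begin{equation}\label{eq:frozen}
\int_X\varphi\,d\mathfrak d\ge\int_{\tOm}\varphi\,\xi:dEu-\int_{\Omega\times\cY}\varphi\,\Xi:E .
\end{equation}
For $\gamma=0$, the first term on the right means $\int\varphi\,(\bar\xi:dE\bar u-\hat\xi:dD^2u_3)$. The inequality remains true if $\Xi$ is a continuous map from $X$ into $\cK^*_\gamma\subset L^2(\cZ)$. Indeed, split $\varphi$ by a fine partition of unity, freeze $\Xi$ on each piece, add, and refine the partition.

\step{Step 2.} We localize as in \cite{BDV2}. Extend $\Sigma$ by zero. If $\gamma=+\infty$, first replace $\Sigma$ by $\Sigma(x',x_3/\lambda,y)$ with $\lambda<1$ and convolve in $x_3$ with a narrow even mollifier. This multiplies $\bar\sigma$ and $\hat\sigma$ by $\lambda$ and $\lambda^2$, preserves $\cK^{hom}_\infty$, and approximates $\Sigma$ in $L^2$. So in this case we may assume that $\Sigma$ is smooth and compactly supported in $x_3\in I$.

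Choose finitely many nonnegative $\varphi_l\in C_c^\infty(\tom)$ with $\sum\varphi_l\le1$ and with $\sum\varphi_l=1$ near $\overline\omega$. If their supports are small, there are off-center mollifiers $\varrho_{l,n}$, concentrating at $0$, such that $x'-\supp\varrho_{l,n}\subset\omega$ for $x'\in\overline\omega\cap\supp\varphi_l$. The convolutions $\Sigma_{l,n}=\varrho_{l,n}*\Sigma$ in $x'$ are continuous maps into $\cK^*_\gamma$. Their means $\sigma_{l,n}$ satisfy \eqref{eq:plate} near $\overline\omega\cap\supp\varphi_l$. Since $u$ vanishes outside $\overline\Omega$,
\[
\int_{\tOm}\varphi_l\,\sigma_{l,n}:dEu=\int_\omega-\bar\sigma_{l,n}:(\bar u\odot\nabla\varphi_l)+\hat\sigma_{l,n}:(2\nabla u_3\odot\nabla\varphi_l+u_3D^2\varphi_l)\,dx' .
\]
As $\bar u,\nabla u_3\in L^2$, the right-hand side converges to the same expression with $\sigma$ in place of $\sigma_{l,n}$. These limits add up to zero.

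Apply \eqref{eq:frozen} with $\Xi=\Sigma_{l,n}$ and $\varphi=\varphi_l$. If $\gamma=+\infty$, multiply $\varphi_l$ by a cut-off in $x_3$ with values in $[0,1]$ which equals $1$ on the support of $\Sigma$. Summing over $l$ and letting $n\to\infty$ gives the claim.
\end{proof}

\section{Two-scale quasistatic evolutions}\label{sec:evol}

\begin{definition}\label{def:qshom}
A \emph{two-scale quasistatic evolution} is a map $t\mapsto(u,E,P)(t)\in\cA^{hom}_\gamma(w(t))$ such that, for every $t$ and with $\Sigma:=\C(y)\A_yE$:
\begin{itemize}
\item[(qs1)$^{hom}$] $\cQ^{hom}_\gamma(E(t))\le\cQ^{hom}_\gamma(\widetilde E)+\cH^{hom}_\gamma(\widetilde P-P(t))$ for all $(\widetilde u,\widetilde E,\widetilde P)\in\cA^{hom}_\gamma(w(t))$;
\item[(qs2)$^{hom}$] $\cQ^{hom}_\gamma(E(t))+\cD_{\cH^{hom}_\gamma}(P;t)=\cQ^{hom}_\gamma(E(0))+\int_0^t\langle\Sigma,E\dot w\rangle\,ds<+\infty$.
\end{itemize}
\end{definition}

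\subsection{Convergence of the evolutions}

\begin{theorem}\label{thm:main}
Let $\gamma\in\{0,+\infty\}$, let $\cY$ be a geometrically admissible multi-phase torus with piecewise $C^1$ interfaces, and let the yield sets be arbitrary compact convex sets satisfying \eqref{eq:K}. Let $(u^h,e^h,p^h)$ be $h$-quasistatic evolutions for the datum $w$. Assume that $p^h(0)$ is bounded in $\Mb$ and that $e^h(0)$ converges two-scale strongly in $L^2$. Then there is an absolutely continuous two-scale quasistatic evolution $(u,E,P)$ with the following properties.
\begin{itemize}
\item[(i)] Along a subsequence, for every $t\in[0,\tf]$,
\[
u^h(t)\to u(t)\ \text{ weakly* in }BD(\tOm),\qquad \pi p^h(t)\to P(t)\ \text{ two-scale weakly*}.
\]
\item[(ii)] For the whole family, $e^h(t)\to\A_yE(t)$ and $\sigma^h(t)\to\Sigma(t)$ two-scale strongly in $L^2(\Omega\times\cY)$, uniformly in $t$. Moreover $\cD_{\cH_h}(p^h;t)\to\cD_{\cH^{hom}_\gamma}(P;t)$ for every $t$.
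\item[(iii)] On $\Omega\times\cY$, $E$ is the only absolutely continuous map with its initial value such that $\Sigma(t)\in\cK^{hom}_\gamma$ for all $t$ and, for a.e.\ $t$,
\begin{equation}\label{eq:VI}
\langle\Xi-\Sigma(t),E\dot w(t)-\dot E(t)\rangle\le0\qquad\text{for all }\Xi\in\cK^{hom}_\gamma .
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
We abbreviate $\cQ=\cQ^{hom}_\gamma$, $\cH=\cH^{hom}_\gamma$ and $\cD(t)=\cD_\cH(P;t)$.

\step{Step 1: \em Compactness.} The initial displacements are bounded in $BD$ by the Korn--Poincar\'e inequality. By \eqref{eq:AC} and the Arzel\`a--Ascoli theorem for weak topologies, there is a subsequence along which $u^h(t)$, $e^h(t)$ and $p^h(t)$ converge for every $t$, the last two in the two-scale sense. Let $u(t)$, $E(t)$, $P(t)$ be the limits of $u^h(t)$, $\pi e^h(t)$, $\pi p^h(t)$. They inherit \eqref{eq:AC}, and $(u,E,P)(t)\in\cA^{hom}_\gamma(w(t))$ by Theorem \ref{thm:comp}. By Lemma \ref{lem:time} and Proposition \ref{prop:stress}, the limit $\Sigma(t)$ of $\sigma^h(t)$ lies in $\cK^{hom}_\gamma$. For $\gamma=0$ this includes $\Sigma(t)e_3=0$. So in both regimes $e^h(t)$ converges to $\A_yE(t)$ on $\Omega\times\cY$, and $\Sigma=\C\A_yE$.

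\step{Step 2: \em Global stability.} The difference of two elements of $\cA^{hom}_\gamma(w(t))$ belongs to $\cA^{hom}_\gamma(0)$. Theorem \ref{thm:hill} and the convexity of $\cQ$ give
\[
\cH(\widetilde P-P(t))\ge-\langle\Sigma(t),\widetilde E-E(t)\rangle\ge\cQ(E(t))-\cQ(\widetilde E).
\]

\step{Step 3: \em Energy balance.} Proposition \ref{prop:lsc}, applied to the increments over a partition, gives $\cD(t)\le\liminf\cD_{\cH_h}(p^h;t)$. Also $\cQ(E(t))\le\liminf\cQ_h(e^h(t))$. The right-hand side of (qs2) converges, by the assumption on $e^h(0)$ and dominated convergence. Therefore
\begin{equation}\label{eq:upper}
\cQ(E(t))+\cD(t)\le\lim_h\big(\cQ_h(e^h(t))+\cD_{\cH_h}(p^h;t)\big)=\cQ(E(0))+\int_0^t\langle\Sigma,E\dot w\rangle\,ds .
\end{equation}
Set $Z(t):=Ew(t)-E(t)$. For $s<t$ and $\Xi\in\cK^{hom}_\gamma$, Theorem \ref{thm:hill} yields
\begin{equation}\label{eq:lower}
\cD(t)-\cD(s)\ge\cH(P(t)-P(s))\ge\langle\Xi,Z(t)-Z(s)\rangle .
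\end{equation}
Take $\Xi=\Sigma(s)$ on each interval of a partition and refine the partition. Since $\Sigma$ is continuous and $Z$ is absolutely continuous,
\[
\cD(t)\ge\int_0^t\langle\Sigma,\dot Z\rangle\,ds=\int_0^t\langle\Sigma,E\dot w\rangle\,ds-\cQ(E(t))+\cQ(E(0)).
\]
So equality holds here and in \eqref{eq:upper}, which proves (qs2)$^{hom}$.

\step{Step 4: \em Strong convergence and uniqueness.} Equality in \eqref{eq:upper} forces the elastic energy and the dissipation to converge separately. Since $\cQ_h(e^h)=\int Q(y,\cT_he^h)$, the weak convergence of $\cT_he^h(t)$ is strong. It is uniform in $t$ by \eqref{eq:AC}.

We now know that $\cD(t)=\int_0^t\langle\Sigma,\dot Z\rangle\,ds$. Dividing \eqref{eq:lower} by $t-s$ gives \eqref{eq:VI} at every time at which $\cD$ and $Z$ are differentiable with $\dot\cD=\langle\Sigma,\dot Z\rangle$. Uniqueness follows by Moreau's argument \cite{Mo}. If $E_1$ and $E_2$ solve \eqref{eq:VI}, testing each inequality with the other stress gives
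\[
\frac d{dt}\cQ(E_1-E_2)=\langle\Sigma_1-\Sigma_2,\dot E_1-\dot E_2\rangle\le0 .
\]
Hence $E$ does not depend on the subsequence, and by (qs2)$^{hom}$ neither does $\cD$. This proves (ii) and (iii).
\end{proof}

\subsection{An example: von Mises and Tresca phases}
Let $\gamma=0$. We show that the boundary layer problem \eqref{eq:R0} cannot be avoided. Consider the von Mises and Tresca sets with shear yield stresses $k_+$ and $k_-$,
\[
K_+=\{\sigma\in\M^3_\dev:|\sigma|\le\sqrt2\,k_+\},\qquad K_-=\{\sigma\in\M^3_\dev:\lambda_{\max}(\sigma)-\lambda_{\min}(\sigma)\le2k_-\}.
\]
Their support functions are $H_+(\xi)=\sqrt2\,k_+|\xi|$ and $H_-(\xi)=k_-\sum_l|\lambda_l(\xi)|$. By isotropy, $H^\Gamma_0$ and $H^{KL}$ do not depend on $y$.

\begin{theorem}\label{thm:example}
Assume $0.9\,k_+\le k_-<k_+$.
\begin{itemize}
\item[(a)] There is $j\in\R^3$ with $H^\Gamma_0(j)<H^{KL}(j)$.
\item[(b)] Let the phases be $\{0<y_1<\frac12\}$ and $\{\frac12<y_1<1\}$, with yield sets $K_+$ and $K_-$. Take zero initial data and
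\[
w(t,x)=t\,\big((j_1+j_3x_3)x_1,\ j_2x_1,\ -\tfrac12j_3x_1^2\big),
\]
with $j$ as chosen in the proof of (a). If $\tf$ is large, the limit in Theorem \ref{thm:main} is not a quasistatic evolution for the model in which $H^\Gamma_0$ is replaced by $H^{KL}$.
\end{itemize}
\end{theorem}

\begin{proof}
Write $z=x_3$ and $\xi(z,c):=z(e_1\otimes e_1-e_3\otimes e_3)+c\,e_1\odot e_2$. The functions $F_\pm(z,c):=H_\pm(\xi(z,c))$ are
\[
F_+=k_+\sqrt{4z^2+c^2},\qquad F_-=k_-\big(|z|+\sqrt{z^2+c^2}\big).
\]
If $z\ne0$ and $c>0$, they are differentiable at $(z,c)$. Therefore
\begin{equation}\label{eq:touch}
S_\dev\in K_\pm\ \text{ and }\ S:\xi(z,c)=F_\pm(z,c)\quad\Longrightarrow\quad(S_{11}-S_{33},S_{12})=\nabla F_\pm(z,c).
\end{equation}

\step{Step 1: \em A load that both plates can carry.} Let $f_\pm(c):=\int_IF_\pm(z,c)\,dz$. The derivative $f_\pm'$ increases continuously from $0$ to $k_\pm$ on $(0,\infty)$. For $0\le n<k_-$ put $M_\pm(n):=\min_{c\ge0}(f_\pm(c)-nc)$. These functions are continuous, and $M_-(0)=k_-/2<k_+/2=M_+(0)$. On the other hand,
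\[
f_+(1)=\tfrac12\big(\sqrt2+\operatorname{arsinh}1\big)k_+<1.148\,k_+,\qquad
f_-(1)=\Big(\tfrac{1+\sqrt5}4+\operatorname{arsinh}\tfrac12\Big)k_->1.29\,k_- .
\]
So $f_-(1)>f_+(1)$, and for $n=f_-'(1)$ we get $M_-(n)=f_-(1)-n>f_+(1)-n\ge M_+(n)$. Hence there is $n\in(0,k_-)$ with $M_+(n)=M_-(n)=:M$. For this $n$ the minimizers $c_\pm$ are positive and satisfy
\[
f_\pm'(c_\pm)=n,\qquad f_\pm(c_\pm)=M+nc_\pm .
\]

Let $\sigma^+(z)=\sqrt2\,k_+\xi/|\xi|$ at $\xi=\xi(z,c_+)$, and let $\sigma^-(z)=k_-(\operatorname{sign}\xi)_\dev$ at $\xi=\xi(z,c_-)$, where sign acts on the eigenvalues. The fields $S^\pm:=\sigma^\pm-\sigma^\pm_{33}\Id$ have zero third column and satisfy the hypothesis of \eqref{eq:touch}. Since $\partial_zF_\pm$ is odd in $z$ and $z\partial_zF_\pm=F_\pm-c\,\partial_cF_\pm$, we find
\[
\br_0(S^\pm)=(0,n,M)=:r^* .
\]
Thus $r^*\in\cP(G_+)\cap\cP(G_-)$.

\step{Step 2: \em The interface cannot carry it.} Suppose that $T$ is a layer field with $\br_0(T)=r^*$. For $\pm s>0$,
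\[
0\le\int_I\big(F_\pm(z,c_\pm)-T:\xi(z,c_\pm)\big)\,dz=f_\pm(c_\pm)-M-nc_\pm+\int_IzT_{33}\,dz=\int_IzT_{33}\,dz .
\]
By \eqref{eq:strip}, $\partial_s^2T_{11}=\partial_3^2T_{33}$ in $\mathcal D'(\R^2)$. So the function $m(s):=\frac16\int_Iz^3T_{11}\,dz$ satisfies $m''=\int_IzT_{33}\,dz\ge0$ on the whole line. By \eqref{eq:uloc}, the convex function $m$ is constant. The nonnegative integrand in the last display therefore vanishes a.e., and \eqref{eq:touch} gives $T_{12}=\partial_cF_\pm(z,c_\pm)$ for $\pm s>0$.

Now $\partial_sT_{12}=-\partial_3T_{23}$ with $T_{23}$ bounded, so $T_{12}$ is weakly continuous in $s$. Hence
\[
\frac{k_+c_+}{\sqrt{4z^2+c_+^2}}=\frac{k_-c_-}{\sqrt{z^2+c_-^2}}\qquad\text{for all }z\in I .
\]
At $z=0$ this says $k_+=k_-$, a contradiction. So $r^*$ lies outside the compact convex set $\cR_0$. Choose $j$ with $H^\Gamma_0(j)<r^*\cdot j$. As $r^*\cdot j\le H^{KL}(j)$, this proves (a).

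\step{Step 3: \em The evolutions differ.} Here $E\dot w=\B_0(j)$. Write $\mathcal W(t):=\int_0^t\langle\Sigma,E\dot w\rangle\,ds$ for the work. There is a cell configuration with $A=\B_0(j)$, $E=0$, and $P=\B_0(j)\,\Hd^1$ concentrated on $\{y_1=0\}$. Indeed, take $\mu$ and $\kappa$ depending only on $y_1$, with $\mu'=(j_1,j_2)(\delta_0-1)$ and $\kappa''=-j_3(\delta_0-1)$. By \eqref{eq:cellhill}, the limit evolution satisfies
\begin{equation}\label{eq:W1}
\mathcal W(t)\le t\,|\omega|\,H^\Gamma_0(j).
\end{equation}

Let $\Sigma^*$ equal $S^\pm(x_3)$ in the two phases. Then $\Sigma^*\in\cK_0$, and all its mollifications have $\br_0=r^*$ everywhere. By Step 1 of the proof of Proposition \ref{prop:cell}, $\Sigma^*$ satisfies \eqref{eq:cellhill} for the density $H^{KL}$. The proof of Theorem \ref{thm:hill} applies unchanged to that density. For any evolution of the modified model with zero initial data, the energy balance then gives
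\[
\mathcal W(t)\ge\cQ^{hom}_0(E(t))+\langle\Sigma^*,Ew(t)-E(t)\rangle\ge t\,|\omega|\,r^*\cdot j-C ,
\]
with $C$ independent of $t$. This contradicts \eqref{eq:W1} for large $t$.
\end{proof}

\begin{remark}
For anisotropic phases the loss of strength can be arbitrarily large. Let $\xi_\pm=e_1\otimes e_1\pm2e_1\odot e_2$, and let $K_\pm$ be the closed $\eta$-neighborhood in $\M^3_\dev$ of $\{\lambda(\xi_\pm)_\dev:|\lambda|\le1\}$. The fields $(\operatorname{sign}x_3)\xi_\pm$ show that $(0,0,\frac14)\in\cP(G_+)\cap\cP(G_-)$ for every $\eta$. By \eqref{eq:uloc}, layer fields have weak cluster points as $\eta\to0$, and these have the form $\lambda\xi_\pm+q\,\Id$ on $\{\pm s>0\}$. Equation \eqref{eq:strip} gives $q=0$, and then $\lambda=0$, since both $\lambda$ and $\pm\lambda$ must be independent of $s$. Thus $\cR_0$ shrinks to $\{0\}$.
\end{remark}

\begin{remark}
Two questions are not settled here. The von Mises and Tresca sets fail to be nested exactly when $\sqrt3/2<k_-/k_+<1$, and Theorem \ref{thm:example} covers only the ratios in $[0.9,1)$. Also, Proposition \ref{prop:lsc} uses the continuity of the normal on $\Gamma^*$, so merely Lipschitz interfaces are not covered by Theorem \ref{thm:main}.
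\end{remark}

\end{document}
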